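\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}

\title{Optimal isocapacitary bounds for eigenfunctions\\ on Riemannian manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Eigenfunctions of the Laplacian, and of the $p$-Laplacian, on a manifold of finite volume are compared with a function of one variable built from an arbitrary isocapacitary inequality. This gives the best constant in their $L^q$ and $L^\infty$ bounds, up to a factor which tends to $1$ as the eigenvalue or the volume grows. For the Laplacian the factor is removed if $q=\infty$, and for every $q$ if the eigenvalue is large. We also obtain, for each exponent and each eigenvalue, a necessary and sufficient condition for a H\"older continuous isocapacitary profile to force $L^q$ integrability.
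\end{abstract}

\section{Introduction}

Let $M$ be a connected $n$-dimensional Riemannian manifold of finite volume $V$, possibly noncompact or incomplete, and let $1<p<\infty$. By an eigenfunction with eigenvalue $\gamma>0$ we mean a nonzero $u\in W^{1,p}(M)$ such that
\begin{equation}\label{weak}
\int_M|\nabla u|^{p-2}\langle\nabla u,\nabla v\rangle=\gamma\int_M|u|^{p-2}uv\qquad\text{for all }v\in W^{1,p}(M).
\end{equation}
The case $p=2$ is that of the Laplacian. Neumann problems in open sets of finite measure are included.

Such a function need not belong to any $L^q(M)$ with $q>p$. For $p=2$, Cianchi and Maz'ya \cite{CM} proved an estimate
\begin{equation}\label{goal}
\|u\|_{q}\le C(\nu_M,q,\gamma)\,\|u\|_{p}
\end{equation}
in terms of the isocapacitary function $\nu_M$, whose definition is recalled in Section \ref{back}. It holds for $q<\infty$ under the first of the conditions
\begin{equation}\label{CMcond}
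\lim_{s\to0}\frac{s}{\nu_M(s)}=0,\qquad\qquad\int_0\frac{ds}{\nu_M(s)}<\infty,
\end{equation}
and for $q=\infty$ under the second. They also gave counterexamples with $\nu_M(s)\approx s$, and with $\nu_M$ equivalent to a sufficiently regular function violating the second condition. The $p$-Laplacian was treated by Barletta, Cianchi and Maz'ya \cite{BCM}. These results concern $\nu_M$ up to equivalence. They do not decide what a given isocapacitary inequality implies for a given pair $(q,\gamma)$, nor do they identify the best constant in \eqref{goal}. We address both questions.

Sharp inequalities of the type \eqref{goal} are classical when an \emph{isoperimetric} inequality is available. They go back to Payne and Rayner \cite{PR} and Chiti \cite{Ch}; see \cite{BCT1,BCT2} for Neumann problems in Lipschitz domains and \cite{GM} for spaces with a lower Ricci bound. Our comparison theorem has the same form as Chiti's, but his argument does not apply here. An isoperimetric inequality controls the derivative of the resistance between two level sets of $u$, and leads to a Sturm comparison. An isocapacitary inequality controls only the resistance itself.

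Our starting point is Maz'ya's estimate for the capacity of level sets \cite{Ma1,Ma2}, as in \cite{CM}. We turn it into a Riccati inequality, to which a comparison of Hille--Wintner type applies (cf.\ \cite{Hi,DR}). The main step is then to take the Riccati unknown, rather than the volume, as the independent variable. In this variable the distribution of $|u|^p$ depends monotonically on the resistance. For the lower bounds we construct manifolds which obey a prescribed isocapacitary inequality with no loss in the constant.

Section \ref{main} contains the statements, and Section \ref{back} the reduction to one variable. The one-dimensional problem is studied in Section \ref{model}. Upper bounds are proved in Section \ref{upper} and their sharpness in Section \ref{sharp}. In Section \ref{appl} the constant is evaluated for two families of profiles.

\section{Main results}\label{main}

We set $\kappa=\frac1{p-1}$ and $p'=\frac p{p-1}$, and let $q\in(p,\infty]$. Throughout, $\nu:(0,\infty)\to(0,\infty)$ is a non-decreasing function, and $\nu_M\ge\nu$ means that this inequality holds in $(0,V/2]$. We assume that $\nu(s)/s\to0$ as $s\to\infty$. This is harmless, since $\nu$ can be continued by a constant beyond $V/2$.

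A \emph{model function} for $(\nu,\gamma)$ is a positive non-increasing function $Z$ on a bounded interval $(0,a)$, with $\|Z\|_p=1$, such that
\begin{equation}\label{defZ}
\frac{Z(s)}{H(s)}-\kappa\int_s^a\Big(\frac ZH\Big)^pdr=\Big(\frac\gamma{\nu(s)}\Big)^{\kappa}\quad\text{a.e. in }(0,a),\qquad H(s)=\Big(\int_0^sZ^{p-1}dr\Big)^\kappa .
\end{equation}
The length $a$ is one of the unknowns, and $Z$ is continued by $0$. If $p=2$, equation \eqref{defZ} is equivalent to
\[
Z(s)=\gamma\int_0^a\frac{Z(r)}{\nu(\max\{r,s\})}\,dr .
\]
We shall see that there is at most one model function. Put
\[
K=K(\nu,q,\gamma)=\|Z\|_q ,
\]
and $K=\infty$ if there is none. Note that $K$ does not depend on $n$ or $V$.

\subsection{Upper bounds}

We write $u^*$ for the decreasing rearrangement of $|u|$, and $u_\pm$ for the positive and negative parts of $u$.

\begin{theorem}\label{T1}{\bf [Comparison with the model function]}
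Assume that $\nu_M\ge\nu$ and that the model function exists. Let $u$ be an eigenfunction with eigenvalue $\gamma$. Then $a\le\min\{V/2,\,\nu(V/2)/\gamma\}$, and
\begin{equation}\label{major}
\int_0^s(u^*)^p\,dr\le e^{(p-1)(2a/V)^\kappa}\,\|u\|_p^p\int_0^sZ^p\,dr\qquad\text{for }s>0 .
\end{equation}
In particular,
\begin{equation}\label{Lq}
\|u\|_q\le e^{(2a/V)^\kappa/p'}\,K\,\|u\|_p .
\end{equation}
\end{theorem}

For the Laplacian the factor in \eqref{Lq} is $e^{a/V}\le\sqrt e$. The fact that $u$ has mean value zero allows us to do better.

\begin{theorem}\label{T2}{\bf [Exact bounds for the Laplacian]}
In the setting of Theorem \ref{T1}, let $p=2$.

\noindent{\rm(i)} One has $\|u_\pm\|_q\le K\|u\|_2$ for every $q\in(2,\infty]$. In particular,
\[
\|u\|_\infty\le K(\nu,\infty,\gamma)\,\|u\|_2 .
\]
{\rm(ii)} For each $q\in(2,\infty)$ there is $\eps_q>0$, depending only on $q$, such that
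\[
\|u\|_q\le K(\nu,q,\gamma)\,\|u\|_2
\]
whenever $a\le\eps_qV$, and hence whenever $\gamma\ge\nu(V/2)/(\eps_qV)$.
\end{theorem}

\subsection{Sharpness, and a criterion for integrability}

If $p<n$, small balls show that $\nu_M(s)=O(s^{1-p/n})$ on every manifold. Some decay of $\nu$ is thus needed for the class $\nu_M\ge\nu$ to be nonempty. We fix $n\ge2$ and assume that
\begin{equation}\label{decay}
\nu(s)=O(s^\beta)\ \text{ as }s\to0,\qquad\text{for some }\beta\in(0,1]\text{ with }\beta>1-p/n .
\end{equation}

\begin{theorem}\label{T3}{\bf [Sharpness of the constant $K$]}
Assume \eqref{decay}. Let $0<b<V/2$ and $\gamma>2\nu(b)/b$. Let $\cK$ be the supremum of $\|u_+\|_q/\|u\|_p$ over all eigenfunctions with eigenvalue $\gamma$ on $n$-dimensional manifolds of volume $V$ with $\nu_M\ge\nu$. Then $\cK=\infty$ if $K=\infty$, and otherwise
\begin{equation}\label{lower}
\cK\ge\big(1+(2a/b)^\kappa\big)^{-1/p}K .
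\end{equation}
\end{theorem}

For any $\gamma>0$ we may let $b$ and $V$ tend to infinity. Hence, under \eqref{decay}, \emph{$K$ is the best constant in each inequality of Theorem \ref{T2}}. Moreover, for every $p$, the best constant for a fixed volume is asymptotic to $K$ as $\gamma\to\infty$, provided that $K$ remains finite.

The finiteness of $K$ also governs the integrability of individual eigenfunctions.

\begin{theorem}\label{T4}{\bf [Criterion for $L^q$ integrability]}
Given $\gamma>0$ and $q\in(p,\infty]$, consider the following assertions.

\noindent{\rm(i)} On every $n$-dimensional manifold with $\nu_M\ge\nu$ near $0$, all eigenfunctions with eigenvalue $\gamma$ belong to $L^q(M)$.

\noindent{\rm(ii)} $K(\nu,q,\gamma)<\infty$.

\noindent{\rm(iii)} There exist $A,C\in(0,\infty)$ and a positive non-increasing $f\in L^q(0,A)$ such that
\[
\Big(\frac\gamma{\nu(s)}\Big)^\kappa\le C+\int_s^A\Big(\int_0^rf^{p-1}\Big)^{-\kappa}d(-f)(r)\qquad\text{for a.e. }s\in(0,A).
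\]
Then {\rm(ii)} and {\rm(iii)} are equivalent, and imply {\rm(i)}. All three are equivalent if $\nu$ satisfies \eqref{decay} and is $\beta$-H\"older continuous on bounded intervals.
\end{theorem}

\begin{corollary}\label{C5}{\bf [Explicit conditions]}
{\rm(i)} Let $q<\infty$, and set
\[
\ell=\limsup_{s\to0}\frac s{\nu(s)},\qquad c_{p,q}=\frac{(p-1)^{p-1}(q-p+1)}{q^p}.
\]
Then $K<\infty$ if $\gamma\ell<c_{p,q}$. On the other hand, $K=\infty$ if $\gamma\ell>1$, or if $\gamma s/\nu(s)\ge c_{p,q}$ near $0$.

\noindent{\rm(ii)} Let $q=\infty$. Then $K<\infty$ if and only if $\int_0(s/\nu(s))^\kappa\,ds/s<\infty$.
\end{corollary}

Thus, for $p=2$, the conditions \eqref{CMcond} say precisely that $K$ is finite for every $\gamma$. The sufficiency of $\gamma\ell<c_{p,q}$ can also be derived from the capacitary inequality of \cite{Ma1}, by testing \eqref{weak} with powers of $u$. A related threshold occurs for locally symmetric cusps \cite{JW}.

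Three points are left open. We do not know whether the restriction $a\le\eps_qV$ is needed in Theorem \ref{T2}(ii). The endpoint $\beta=1-p/n$ is not covered by our lower bounds. Finally, the manifolds which give these lower bounds are not complete.

\section{Background and preliminaries}\label{back}

We write $|E|$ for the measure of a set $E$. The isocapacitary function of $M$ is
\[
\nu_M(s)=\inf\Big\{\int_M|\nabla v|^p:\ v\in W^{1,p}(M),\ |\{v\ge1\}|\ge s,\ |\{v>0\}|\le V/2\Big\},\quad 0<s\le V/2 .
\]
This is the infimum of the $p$-capacities of condensers $(E,G)$ with $|E|\ge s$ and $|G|\le V/2$. By truncation, one may require $0\le v\le1$.

We use the Hardy--Littlewood--P\'olya principle \cite[Chapter 2]{BS} in the following form. If $f,g\ge0$ are non-increasing and $\int_0^sf^p\le\int_0^sg^p$ for all $s>0$, then $\|f\|_q\le\|g\|_q$ for $p\le q\le\infty$.

In the sequel, $U$ denotes a positive non-increasing function in $L^p(0,A)$, with $A<\infty$, continued by $0$. For $0<s<A$ we set
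\[
H_U(s)=\Big(\int_0^sU^{p-1}\Big)^\kappa,\qquad\zeta_U=\frac U{H_U},\qquad y_U(s)=\kappa\int_s^A\zeta_U^p,\qquad\psi_U=\zeta_U-y_U .
\]
The last three functions do not change if $U$ is multiplied by a positive constant. Differentiation, the monotonicity of $U$ and H\"older's inequality give, respectively,
\begin{equation}\label{basic}
(\log H_U)'=\kappa\zeta_U^{p-1},\qquad\zeta_U(s)\le s^{-\kappa},\qquad H_U(s)^p\le s^\kappa\int_0^sU^p .
\end{equation}
Since $H_U(0)=0$, the function $\zeta_U^{p-1}$ is not integrable at $0$. Hence $y_U$ is a decreasing, locally bi-Lipschitz map of $(0,A)$ onto $(0,\infty)$. Furthermore, $y_U(s)=\int_s^AU\,d(-1/H_U)$. Fubini's theorem and the product rule thus yield
\begin{equation}\label{psi}
\psi_U(s)=\int_0^{U(s)}\frac{dt}{H_U(|\{U>t\}|)},\qquad d\psi_U=\frac{dU}{H_U}.
\end{equation}
In particular, $\psi_U$ is positive and non-increasing, and both $\psi_U$ and $y_U$ are at most $s^{-\kappa}$.

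The choice $v=1$ in \eqref{weak} shows that $\int_M|u|^{p-2}u=0$, so every eigenfunction changes sign. The next statement is a form of the level set estimate of \cite[Section 2.2]{Ma1} and \cite[Section 5]{CM}.

\begin{proposition}\label{red}
Let $u$ be an eigenfunction with eigenvalue $\gamma$, and let $w$ be one of $|u|,u_+,u_-$. Let $A=\min\{|\{w>0\}|,V/2\}$, and let $U$ be the restriction to $(0,A)$ of the right-continuous rearrangement $w^*$. Set $y_0=w^*(V/2)/H_U(A)$. Then
\begin{equation}\label{redineq}
y_0\le\psi_U\le(\gamma/\nu_M)^\kappa+y_0\quad\text{in }(0,A),\qquad\text{and}\qquad 0\le y_0\le(2/V)^\kappa .
\end{equation}
Moreover, $y_0=0$ if and only if $|\{w>0\}|\le V/2$.
\end{proposition}

\begin{proof}
Let $c=w^*(V/2)$. The assertions on $y_0$ follow from $U\ge c$, and from the fact that $c>0$ exactly when $|\{w>0\}|>V/2$.

Fix $s\in(0,A)$. Define $\phi(t)=(\int_{\{w>t\}}w^{p-1})^{-\kappa}$ for $c<t<U(s)$, and $\phi(t)=0$ otherwise. This function is bounded, and \eqref{psi} reads $\psi_U(s)=y_0+\Phi$, where $\Phi=\int_0^\infty\phi$. We may assume that $\Phi>0$. Testing \eqref{weak} with $\operatorname{sign}(u)\int_0^w\phi^p$ gives
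\[
\int_M\phi(w)^p|\nabla w|^p=\gamma\int_0^\infty\phi(t)^p\Big(\int_{\{w>t\}}w^{p-1}\Big)dt=\gamma\Phi .
\]
The function $\Phi^{-1}\int_0^w\phi$ equals $1$ on $\{w\ge U(s)\}$, which has measure at least $s$. It vanishes outside $\{w>c\}$, which has measure at most $V/2$. Therefore $\nu_M(s)\le\gamma\Phi^{1-p}$.
\end{proof}

\section{Model functions}\label{model}

In this section $\Psi:(0,\infty)\to[0,\infty)$ is any non-increasing function. A model function for $\Psi$ is a positive non-increasing $Z$ on a bounded interval $(0,a)$, with $\|Z\|_p=1$ and $\psi_Z=\Psi$ a.e.\ in $(0,a)$. Definition \eqref{defZ} is the case $\Psi=(\gamma/\nu)^\kappa$. Necessarily,
\begin{equation}\label{small}
\Psi(s)\le s^{-\kappa}\qquad\text{for }s<a .
\end{equation}

\begin{lemma}\label{ricc}
Assume that $\psi_U\le\Psi+y_0$ a.e.\ in $(0,A)$ for some $y_0\ge0$, and set $y=y_U+y_0$. Let $Y$ be locally absolutely continuous in $(0,a)$, with $0\le Y\le s^{-\kappa}$ and $Y'\le-\kappa(Y+\Psi)^p$. Then $Y\le y$ in $(0,\min\{a,A\})$.
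\end{lemma}

\begin{proof}
We have $\zeta_U\le y+\Psi$. By convexity,
\[
-(Y-y)'\ge\kappa\big((Y+\Psi)^p-\zeta_U^p\big)\ge p\kappa\,\zeta_U^{p-1}(Y-y).
\]
Hence $(Y-y)H_U^p$ is non-increasing. By \eqref{basic}, it does not exceed $\int_0^sU^p$, which tends to $0$ with $s$.
\end{proof}

Suppose now that $\Psi$ has a model function $Z$, and let $U$ and $y$ be as in Lemma \ref{ricc}. Denote by $\sigma:[y_0,\infty)\to(0,A]$ and $\sigma_*:[0,\infty)\to(0,a]$ the inverses of $y$ and $y_Z$. Put $h=H_U\circ\sigma$ and $h_*=H_Z\circ\sigma_*$. A change of variables gives
\begin{equation}\label{hodo}
\sigma'=-\frac{p-1}{\zeta_U(\sigma)^{p}},\qquad(\log h)'=-\frac1{\zeta_U(\sigma)},\qquad\int_0^{\sigma(\eta)}U^p=(p-1)\int_\eta^\infty h^p ,
\end{equation}
and likewise for $Z,\sigma_*,h_*$.

\begin{lemma}\label{comp}
In $[y_0,\infty)$ one has $\sigma_*\le\sigma$ and $\zeta_U(\sigma)\le\zeta_Z(\sigma_*)$ a.e., and $h/h_*$ is non-increasing. Moreover,
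\begin{equation}\label{compineq}
\int_0^sU^p\le e^{(p-1)y_0a^\kappa}\,\|U\|_p^p\int_0^sZ^p\qquad\text{for }s>0 .
\end{equation}
If $y_0=0$, then $a\le A$.
\end{lemma}

\begin{proof}
Lemma \ref{ricc} applies with $Y=y_Z$ and gives $\sigma_*\le\sigma$. In particular $a\le A$ if $y_0=0$. As $\Psi$ is non-increasing,
\[
\zeta_U(\sigma(\eta))\le\eta+\Psi(\sigma(\eta))\le\eta+\Psi(\sigma_*(\eta))=\zeta_Z(\sigma_*(\eta))\qquad\text{for a.e. }\eta>y_0 .
\]
By \eqref{hodo}, the ratio $h/h_*$ is non-increasing. Hence so is $G/G_*$, where $G(\eta)=\int_0^{\sigma(\eta)}U^p$ and $G_*(\eta)=\int_0^{\sigma_*(\eta)}Z^p$. For $s=\sigma(\eta)$ we obtain
\[
\int_0^sU^p\le\frac{G(y_0)}{G_*(y_0)}\,G_*(\eta)\le\frac{\|U\|_p^p}{G_*(y_0)}\int_0^sZ^p ,
\]
and the resulting inequality extends trivially to $s>A$. Finally, $G_*(0)=1$ and $-G_*'=(p-1)h_*^p\le(p-1)a^\kappa G_*$, by \eqref{basic}. Thus $G_*(y_0)\ge e^{-(p-1)y_0a^\kappa}$.
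\end{proof}

Two model functions for $\Psi$ dominate each other in the sense of \eqref{compineq} with $y_0=0$. Hence they coincide.

We turn to existence. Given $L>0$, let $\cP_L$ be the class of non-increasing $\Psi$ with $\Psi(L)>L^{-\kappa}$. By \eqref{small}, a model function for $\Psi\in\cP_L$ has $a<L$, so only the restriction of $\Psi$ to $(0,L]$ matters.

\begin{lemma}\label{exist}
Let $\Psi\in\cP_L$ and $q\in(p,\infty]$.

\noindent{\rm(a)} Let $\Psi_j\in\cP_L$ have model functions $Z_j$ on $(0,a_j)$, and let $\Psi_j\to\Psi$ a.e.\ in $(0,L)$. If $(Z_j)$ converges in $L^p$, or is bounded in $L^q$, then $\Psi$ has a model function $Z$. Moreover $Z_j\to Z$ in $L^p$, $a_j\to a$, and $\|Z\|_q\le\liminf\|Z_j\|_q$.

\noindent{\rm(b)} If $\Psi$ is bounded, it has a model function, and $\|Z\|_\infty\le(\sup\Psi)^{1/p'}$.

\noindent{\rm(c)} If $\Psi\le\psi_f+C$ a.e.\ near $0$ for some positive non-increasing $f\in L^q(0,A)$, then $\Psi$ has a model function in $L^q$.
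\end{lemma}

\begin{proof}
(a) We have $Z_j\le s^{-1/p}$. By Helly's theorem and the equi-integrability of $Z_j^p$, every subsequence has a further subsequence converging a.e.\ and in $L^p$. Its limit $Z$ is non-increasing, $\|Z\|_p=1$, and $Z$ is positive on a maximal interval $(0,a)$. There $\zeta_{Z_j}\to\zeta_Z$ a.e.\ and $y_{Z_j}\to y_Z$, so $\psi_Z=\Psi$. By uniqueness the whole sequence converges. Since $Z_j\ge L^{-\kappa}H_{Z_j}$ a.e.\ in $(0,a_j)$, we get $a_j\to a$. The last assertion follows from Fatou's lemma.

(b) Let $\Psi$ first be a step function. Start with $Z=1$ near $0$, keep $Z$ constant on each step, and let it jump by $H_Z$ times the jump of $\Psi$. Then $Y=\zeta_Z-\Psi$ is continuous, $Y(0+)=\infty$ and $Y'=-\kappa\zeta_Z^p$. The function $Z$ stays positive as long as $Y$ does, and $Y\le s^{-\kappa}-\Psi$. Thus $Y$ has a first zero $a<L$, and $Z|_{(0,a)}$, once normalized, is a model function.

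A constant $c>0$ has the model function $c^{1/p'}$ on $(0,c^{1-p})$. Lemma \ref{comp}, applied with the constant $\sup\Psi$, gives the stated bound. The general case follows from (a).

(c) Up to normalization, $f$ is the model function for $\psi_f$, continued by $0$. For some $C'$ and all $j$, we have $\min\{\Psi,j\}\le\psi_f+C'$ a.e.\ in $(0,\infty)$. By \eqref{compineq} with $y_0=C'$, the model functions for $\min\{\Psi,j\}$, $j$ large, are bounded in $L^q$. Now use (a).
\end{proof}

\section{Bounds for eigenfunctions}\label{upper}

From now on $\Psi=(\gamma/\nu)^\kappa$.

\begin{proof}[\bf Proof of Theorem \ref{T1}]
One of $u_\pm$ is positive on a set of measure at most $V/2$. Proposition \ref{red} and Lemma \ref{comp}, applied to it, give $a\le V/2$. Then $\gamma a\le\nu(V/2)$ by \eqref{small}. The same two results, applied to $|u|$, give \eqref{major} for $s\le V/2$. For $s>V/2$ the inequality is trivial, since then $\int_0^sZ^p=1$. The Hardy--Littlewood--P\'olya principle yields \eqref{Lq}.
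\end{proof}

The loss in \eqref{compineq} comes from the part of $Z$ where $y_Z<y_0$, which has no counterpart in $U$. For $p=2$, the next lemma shows that the part of $u$ of the opposite sign makes up for it.

\begin{lemma}\label{neu}
Let $p=2$, and let $Z$ be the model function. Assume that $a\le A$ and $0<y_0\le\psi_U\le\Psi+y_0$ in $(0,A)$. Then
\begin{equation}\label{neuineq}
\int_0^sU^2\le\Big(\int_0^AU^2+\frac\vartheta A\Big(\int_0^AU\Big)^2\Big)\int_0^sZ^2\qquad\text{for }0<s<a,
\end{equation}
with $\vartheta=1$. If $a\le A/400$, one can take $\vartheta=2/3$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We keep the notation of Lemma \ref{comp}. Fix $s$, and multiply $U$ by a constant so that $h=h_*$ at $y(s)$. Put
\[
a_0=\sigma_*(y_0),\qquad d=s-\sigma_*(y(s))\ge0 .
\]
By \eqref{hodo} and the monotonicity of $h/h_*$ and $Z$,
\[
\int_0^sU^2\le\int_0^{s-d}Z^2\le\int_0^sZ^2,\qquad\int_s^AU^2\ge\int_{s-d}^{a_0}Z^2\ge\int_s^{a_0+d}Z^2 .
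\]
It therefore suffices to prove that $\int_{a_0+d}^\infty Z^2\le\vartheta H_U(A)^2/A$. We may assume that $\delta=d/(a-a_0)<1$. Set
\[
\tau=y_0A,\qquad E=y_0(a-a_0),\qquad k=1-\frac{H_Z(a_0)}{H_Z(a)},\qquad g=\log\frac{H_U(A)}{H_Z(a_0)} .
\]
Then $g\ge0$ and $0<k<1$. Also $\tau\le1$, because $y_0\le\psi_U(r)\le1/r$.

Apply Chebyshev's inequality to the non-increasing functions $Z$ and $H_Z^{-2}$, with the measure $Z\,dr$ on $(a_0,a)$. Since $y_0=\int_{a_0}^aZ^2H_Z^{-2}$, it gives $\int_{a_0}^aZ^2\le y_0H_Z(a_0)H_Z(a)$. By the Cauchy--Schwarz inequality and the monotonicity of $Z$, we deduce that
\begin{equation}\label{Q}
E\ge\frac{k^2}{1-k},\qquad\quad\int_{a_0+d}^aZ^2\le Q\,\frac{H_U(A)^2}A,\quad\text{where}\quad Q=\frac{(1-\delta)\,\tau\,e^{-2g}}{1-k}.
\end{equation}
We have to show that $Q\le\vartheta$.

{\bf Step 2.} We prove two lower bounds for $g$. Let
\[
T=\frac{y(s)}{y_0},\qquad\phi(t)=\frac{y_0}{\zeta_U(\sigma(ty_0))},\qquad\phi_*(t)=\frac{y_0}{\zeta_Z(\sigma_*(ty_0))}.
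\]
Then $g=\int_1^T(\phi-\phi_*)$. Since $\zeta_U\ge y$, we have $\phi_*\le\phi\le1/t$ a.e.\ in $(1,\infty)$. Let $\xi=\Psi(a_0)/y_0$. The monotonicity of $\Psi$ gives $\phi_*\ge1/(t+\xi)$ a.e.\ in $(0,1)$, and the reverse inequality a.e.\ in $(1,\infty)$. As $\int_0^1\phi_*=-\log(1-k)$, it follows that $\xi\ge(1-k)/k$. Hence
\begin{equation}\label{phistar}
\phi_*(t)\le\frac k{1-k+kt}\le k\qquad\text{for a.e. }t>1 .
\end{equation}
By \eqref{hodo}, $\int_1^T(\phi^2-\phi_*^2)=y_0(A-a_0-d)\ge(1-\delta)E$. Therefore
\begin{equation}\label{gA}
g\ge\frac{(1-\delta)E}{1+k}.
\end{equation}

Next, by \eqref{basic} and \eqref{hodo},
\[
\phi(t)\ge y_0\sigma(ty_0)=\tau-\int_1^t\phi^2\ge\frac1t-(1-\tau),\qquad y_0\sigma_*(ty_0)\le\phi_*(t).
\]
Let $B(t)=\frac1t-\frac k{1-k+kt}-(1-\tau)$. In view of \eqref{phistar} and the continuity of $\sigma_*$, these inequalities give $\phi-\phi_*\ge B$ a.e.\ in $(1,\infty)$, and $\delta E=y_0d\ge B(T)$. The function $tB(t)$ is non-increasing. So, if $T<3$, then $\int_T^3B\le\delta E\,T\log(3/T)\le3\delta E/e$. Whatever the value of $T$, we conclude that
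\begin{equation}\label{gB}
g\ge\int_1^3B-\frac3e\,\delta E\ge\log\frac{3\tau^2}{1+2k}-\frac3e\,\delta E .
\end{equation}

{\bf Step 3.} If $E\ge\frac{1+k}{2e(1-k)}$, then \eqref{gA} and the inequality $xe^{-\lambda x}\le1/(e\lambda)$ give $Q\le1$. Otherwise $2ek^2<1+k$ by \eqref{Q}, so that $k<0.54$, and
\[
E\Big(\frac3{2(1+k)}+\frac3{2e}\Big)<\frac{3+3(1+k)/e}{4e(1-k)}<1 .
\]
Estimate $\frac32g$ by \eqref{gA} and $\frac12g$ by \eqref{gB}. As $\log(1-\delta)\le-\delta$, the terms containing $\delta$ can be dropped, and
\[
-2\log Q\ge F(k):=\log\frac{3(1-k)^2}{1+2k}+\frac{3k^2}{1-k^2}.
\]
In $(0,1)$ we have
\[
F''\ge\frac{1+2k}{(1-k)^3}+\frac4{(1+2k)^2}\ge(1+2k)^2+\frac4{(1+2k)^2}\ge4 .
\]
Also $F(\frac12)=1-\log\frac83>0.019$ and $F'(\frac12)=\frac13$. Hence $F\ge0.019-\frac1{72}>0$, and $Q\le1$.

If $a\le A/400$, then $E\le1/400$ and $k\le1/20$. Using $2g\ge g/2$ and \eqref{gB}, we find $Q\le e^E(1-k)^{-1}\sqrt{(1+2k)/3}<2/3$.
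\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We may assume that $K<\infty$ and $|\{u<0\}|\le V/2$. Let $P=\|u_+\|_2^2$ and $N=\|u_-\|_2^2$. Proposition \ref{red} and Lemma \ref{comp} give $\|u_-\|_q^2\le K^2N$. If $|\{u>0\}|\le V/2$ as well, then $\|u_+\|_q^2\le K^2P$, and both assertions follow.

Otherwise apply Proposition \ref{red} to $u_+$, so that $A=V/2\ge a$ and $y_0>0$. Since $\int_Mu=0$,
\[
\Big(\int_0^AU\Big)^2\le\|u_+\|_1^2=\|u_-\|_1^2\le AN .
\]
By Lemma \ref{neu}, $\int_0^s(u_+^*)^2\le(P+\vartheta N)\int_0^sZ^2$ for $s<a$. This is trivial for $s\ge a$. Thus $\|u_+\|_q^2\le K^2(P+\vartheta N)$, which proves (i).

In the same way, \eqref{compineq} gives $\|u_+\|_q^2\le K^2e^{2a/V}P$. If $a\le V/800$, we therefore have, with $\theta=q/2$,
\[
\|u\|_q^q\le K^q\big((P+D)^\theta+N^\theta\big),\qquad D=\min\{\tfrac23N,\ (e^{2a/V}-1)P\}.
\]
The function $(P+x)^\theta-x^\theta$ increases with $x$. Hence
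\[
(P+N)^\theta-N^\theta\ge(P+\tfrac32D)^\theta-(\tfrac32D)^\theta\ge(P+D)^\theta+\tfrac\theta2P^{\theta-1}D-(\tfrac32D)^\theta .
\]
The last two terms have a nonnegative sum if $(\frac32(e^{2a/V}-1))^{\theta-1}\le\theta/3$. This proves (ii).
\end{proof}

\section{Sharpness of the bounds}\label{sharp}

Given a smooth positive function $\varphi$ on $(0,V)$, equip $(0,V)\times(0,1)^{n-1}$ with the metric
\begin{equation}\label{metric}
\varphi(s)^{-2}ds^2+\varphi(s)^{2/(n-1)}|dx|^2 .
\end{equation}
Its volume element is $ds\,dx$, and $|\nabla v|\ge\varphi|\partial_sv|$.

We modify this manifold by \emph{crossings}. Take two disjoint closed $(n-1)$-dimensional cubes in the same level $\{s=\mathrm{const}\}$, one a translate of the other. Delete their relative boundaries, cut along both cubes, and glue the lower side of each to the upper side of the other by translation. A locally finite family of disjoint crossings produces a connected smooth manifold $M$ of volume $V$, on which $s$ and the metric \eqref{metric} are still smooth.

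For $v\in W^{1,p}(M)$ put $\bar v(s)=\int v(s,x)\,dx$. The traces of $v$ from the two sides of a level have the same integral. Thus $\bar v$ is locally absolutely continuous, and $\bar v'=\int\partial_sv\,dx$.

Crossings can force $v$ to be close to $\bar v$. The pattern we use is that of the familiar butterfly network.

\begin{lemma}\label{mix}
Let $p\le m<\infty$ and $\frac1p-\frac1m<\frac1n$. Given a compact interval $I\subset(0,V)$ and $\eps>0$, there are finitely many crossings in the interior of the slab $\{s\in I\}$ such that
\[
\|v-\bar v\|_{L^m(\{s\in I\})}^p\le\eps\int_{\{s\in I\}}|\nabla v|^p
\]
for all Sobolev functions $v$ on the modified slab.
\end{lemma}

\begin{proof}
We may use the Euclidean metric, which is comparable to \eqref{metric} on the slab. Let $i$ be large, $l=2^{-i}$ and $N=(n-1)i$. Label the dyadic subcubes of $(0,1)^{n-1}$ of side $l$ by $\alpha\in\{0,1\}^N$, and let $R_j$ change the $j$-th digit of $\alpha$. Divide the slab into blocks, each made of $N$ layers of equal height between $l$ and $2l$. A block then consists of boxes $Q_{j,\alpha}$, $1\le j\le N$. In the middle level of each box take the concentric cube of side $l/2$, and cross the cubes of $Q_{j,\alpha}$ and $Q_{j,R_j\alpha}$.

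Fix a block, and let $\cD=l^{1-n/p}\|\nabla v\|_{L^p(\text{block})}$. Let $v_j^\pm\in\ell^p(\{0,1\}^N)$ be the vectors of mean values of $v$ on the upper and lower halves of the boxes in layer $j$. Suppose that two half-boxes are joined across a part of a face of area comparable to $l^{n-1}$. By the trace and Poincar\'e inequalities, their mean values differ by at most $Cl^{1-n/p}$ times the $L^p$ norm of $\nabla v$ on their union. Here $C$ is independent of $i$.

Consecutive vectors in the list $v_1^-,v_1^+,\dots,v_N^+$ thus differ by at most $C\cD$ in $\ell^p$, and so do $v_j^+$ and $R_jv_j^-$. With $w=v_1^-$, we get $\|v_j^\pm-w\|\le CN\cD$ and $\|w-R_jw\|\le CN\cD$. The mean value $c$ of $w$ equals $\prod_j\frac12(1+R_j)w$, and each factor is a contraction. Hence $\|w-c\|\le CN^2\cD$. Applying the Sobolev--Poincar\'e inequality in each half-box, and using $m\ge p$, we find
\[
\|v-\bar v\|_{L^m(\text{block})}\le2\|v-c\|_{L^m(\text{block})}\le CN^3\,l^{1-\frac np+\frac nm}\|\nabla v\|_{L^p(\text{block})} .
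\]
Sum over the blocks, and take $i$ large enough.
\end{proof}

Let $0<b<V/2$, and let $J\subset(0,V)$ be a compact interval of length $V-b$. Denote by $J_s$ the smallest interval containing $J$ and $s$. Define $\pi(s)=s$ to the left of $J$, $\pi(s)=V/2$ in $J$, and $\pi(s)=b$ to the right of $J$.

\begin{proposition}\label{real}
Let $\nu$ satisfy \eqref{decay} and be $\beta$-H\"older continuous in $[0,V/2]$, with $\nu(0)=0$. Assume that, for some $\eps>0$,
\begin{equation}\label{res}
\int_{J_s}\varphi^{-p'}\le\nu(\pi(s))^{-\kappa}-3\eps\qquad\text{for }0<s<V .
\end{equation}
Then the crossings can be chosen so that $\nu_M\ge\nu$.
\end{proposition}

\begin{proof}
Divide $(0,V)$ into a locally finite family of compact intervals $I_k$, $k\in\mathbb Z$, with $I_0=J$. Choose $\delta_k\in(0,1)$ so small that the function $\omega$, equal to $(1-\delta_k)\varphi^p$ in $I_k$, satisfies $\int_0^V(\omega^{-\kappa}-\varphi^{-p'})\le\eps$. Choose $\theta_k\in(0,1)$ such that
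\[
\big(\nu(\pi(s))^{-\kappa}-\eps\big)^{1/p'}\le(1-\theta_k)\,\nu(\pi(s))^{-1/p}\qquad\text{in }I_k .
\]
Apply Lemma \ref{mix} in each $I_k$, with $m=p/\beta$ and with a constant $\eps_k\le\delta_k\theta_k^p/C_\nu$, where $C_\nu$ is the H\"older constant of $\nu$.

Let $v\in W^{1,p}(M)$, with $0\le v\le1$ and $|\{v>0\}|\le V/2$. Put $\cE_k=\int_{\{s\in I_k\}}|\nabla v|^p$ and $\cE'=\sum_k(1-\delta_k)\cE_k$. Note that $\int_{I_k}\omega|\bar v'|^p\le(1-\delta_k)\cE_k$. The function $v$ vanishes on a subset of $\{s\in J\}$ of measure at least $V/2-b$. Hence $(\min_J\bar v)^p(V/2-b)^\beta\le\eps_0\cE_0$. If $\eps_0$ is chosen small enough, independently of $v$, H\"older's inequality gives
\[
\max_J\bar v\le\Big(\eps+\int_J\omega^{-\kappa}\Big)^{1/p'}\big((1-\delta_0)\cE_0\big)^{1/p}.
\]
Now integrate $\bar v'$ from $J$ to $s\in I_k$. By H\"older's inequality again and \eqref{res},
\begin{equation}\label{vbar}
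\bar v(s)\le\Big(\eps+\int_{J_s}\omega^{-\kappa}\Big)^{1/p'}(\cE')^{1/p}\le(1-\theta_k)\Big(\frac{\cE'}{\nu(\pi(s))}\Big)^{1/p}.
\end{equation}

We must show that $\nu(|\{v=1\}|)\le\int_M|\nabla v|^p$. Let $S=\{s:\nu(\pi(s))\le\cE'\}$. If $S$ meets $J$, then $\nu(V/2)\le\cE'$ and we are done. Otherwise $\nu(|S|)\le\cE'$. Indeed, if $S$ has a point to the right of $J$, then $|S|\le b$ and $\nu(b)\le\cE'$. If it has none, use $|S|\le\sup S$ and the continuity of $\nu$, the case of an empty $S$ being trivial.

Let $e_k$ be the measure of $\{v=1\}\cap\{s\in I_k\setminus S\}$. On this set $v-\bar v\ge\theta_k$, by \eqref{vbar}. Hence $\theta_k^pe_k^\beta\le\eps_k\cE_k$, and
\[
\nu(|\{v=1\}|)\le\nu(|S|)+C_\nu\sum_ke_k^\beta\le\cE'+\sum_k\delta_k\cE_k=\int_M|\nabla v|^p.\qedhere
\]
\end{proof}

In the next two lemmas, $\nu$ is as in Proposition \ref{real}, $\gamma>2\nu(b)/b$ and $L=b/2$. Thus $\Psi(L)\ge\Psi(b)>L^{-\kappa}$. Let $\cC$ be the set of $\psi\in C^\infty(0,L]$ with $\psi'<0$ and $L^{-\kappa}<\psi<\Psi$, continued by a constant. Let $\cC^0$ consist of its bounded elements. Then $\cC^0$ is a convex subset of $\cP_L$, and $\Psi$ is a locally uniform limit in $(0,L]$ of elements of $\cC^0$. We write $Z_\psi$ for the model function of $\psi$, and $(0,a_\psi)$ for its interval.

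\begin{lemma}\label{complete}
Let $\psi\in\cC$ have a model function, and let $\eta>0$. There is an $n$-dimensional manifold of volume $V$ with $\nu_M\ge\nu$, carrying an eigenfunction $u$ with eigenvalue $\gamma$, such that
\[
\|u_+\|_q\ge\|Z_\psi\|_q,\qquad\|u\|_p^p\le1+(a_\psi/L)^\kappa+\eta .
\]
\end{lemma}

\begin{proof}
In this proof write $Z=Z_\psi$, $a=a_\psi<L$ and $H_0=H_Z(a)$. From $y_Z'=-\kappa(y_Z+\psi)^p$, \eqref{basic} and $Z=H_Z(y_Z+\psi)$, we see that $Z$ is smooth in $(0,a]$. Moreover $Z'=H_Z\psi'<0$ and $Z(a)=H_0\psi(a)$.

Continue $Z$ by a small constant $c_1\in(0,Z(a))$ in $(a,V-L)$, and by $-c_2$ in $(V-L,V)$. Choose $c_2$ so that the resulting function $u_0$ satisfies $\int_0^V|u_0|^{p-2}u_0=0$. As $c_1\to0$, we have $c_2\to H_0L^{-\kappa}$ and
\[
\|u_0\|_p^p\to1+H_0^pL^{-\kappa}\le1+(a/L)^\kappa,
\]
by \eqref{basic}. Fix $c_1$ so small that $\|u_0\|_p^p<1+(a/L)^\kappa+\eta$ and $(1+c_1/c_2)L^{-\kappa}<\Psi(b)$.

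For small $t>0$, we smooth the two jumps of $u_0$ in $[a,a+t]$ and $[V-L-t,V-L]$. Precisely, take $u\in C^\infty(0,V)$ with $u'<0$, $u=Z$ in $(0,a]$, $u(a+t)=c_1$, and
\[
|u'|\le t\ \text{ in }[a+t,V-L-t],\qquad|u'|\le t(V-s)^\kappa\ \text{ in }[V-L,V).
\]
Adjust the height of the second drop so that $\int_0^V|u|^{p-2}u=0$. Then $u(V-L)\to-c_2$ and $u\to u_0$ in $L^p$ as $t\to0$. The function $F(s)=\int_0^s|u|^{p-2}u$ is positive and concave in $(0,V)$, and vanishes at both ends. Set
\[
\rho=|u'|F^{-\kappa},\qquad\varphi^{-p'}=\gamma^{-\kappa}\rho,\qquad J=\Big[\frac{L+a}2,\ V-\frac{3L-a}2\Big].
\]
The interval $J$ has length $V-b$ and lies inside $(a,V-L)$. In $(0,a)$ we have $\rho=-\psi'$. As $t\to0$, the integrals of $\rho$ over the two transition intervals tend to
\[
\psi(a)-c_1/H_0\qquad\text{and}\qquad(1+c_1/c_2)L^{-\kappa},
\]
while its integral over the rest of $(a,V)$ tends to $0$. Up to a uniform error $o(1)$, the integral $\int_{J_s}\rho$ is thus at most $\psi(s)-c_1/H_0$ if $s\le a+t$. It is $o(1)$ for the other $s\le\max J$, and at most $(1+c_1/c_2)L^{-\kappa}+o(1)$ to the right of $J$. Consequently \eqref{res} holds for small $t$. Let $M$ be given by Proposition \ref{real}, and regard $u$ as a function on $M$.

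By construction, $\varphi^p|u'|^{p-2}u'=-\gamma F$. The product $Fu$ tends to $0$ at $V$, and also at $0$, near which $0\le Fu\le\int_0^su^p$. Therefore $\int_M|\nabla u|^p=-\gamma\int_0^VFu'=\gamma\|u\|_p^p<\infty$. For bounded $v\in W^{1,p}(M)$,
\[
\int_M|\nabla u|^{p-2}\langle\nabla u,\nabla v\rangle=-\gamma\int_0^VF\bar v'=\gamma\int_M|u|^{p-2}uv .
\]
By truncation, \eqref{weak} holds for all $v$.
\end{proof}

\begin{lemma}\label{hump}
If $K=\infty$, some $\psi\in\cC$ has a model function which is not in $L^q$.
\end{lemma}

\begin{proof}
Let $\psi\in\cC^0$, $r\in(0,L)$ and $\eps,N>0$. We claim that there exists $\chi\in\cC^0$ with
\[
\chi=\psi\ \text{ in }[r,L],\qquad\|Z_\chi-Z_\psi\|_p\le\eps,\qquad\|Z_\chi\|_q>N .
\]
Let $\cC_j$ be the convex set of elements of $\cC^0$ which agree with $\psi$ in $[r/j,L]$. It contains a sequence converging a.e.\ to the function equal to $\Psi$ in $(0,r/j)$ and to $\psi$ in $[r/j,L]$. To obtain one, join approximations of $\Psi$ to $\psi$ by monotone cut-offs just to the left of $r/j$. The limit has no model function in $L^q$, since otherwise $K<\infty$ by Lemma \ref{exist}(c). Hence $\|Z_\chi\|_q$ is unbounded on $\cC_j$, by Lemma \ref{exist}(a).

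Suppose that the claim fails. Then $\|Z_\chi-Z_\psi\|_p>\eps$ for some $\chi\in\cC_j$. By Lemma \ref{exist}(a) and (b), the model function varies continuously in $L^p$ along the segment from $\psi$ to $\chi$. So there is $\chi_j\in\cC_j$ with $\|Z_{\chi_j}-Z_\psi\|_p=\eps$, and necessarily $\|Z_{\chi_j}\|_q\le N$. As $\chi_j\to\psi$ pointwise, this contradicts Lemma \ref{exist}(a).

By the claim, we can choose successively $\psi_i\in\cC^0$ with $\psi_{i+1}=\psi_i$ in $[2^{-i}L,L]$ and $\|Z_{\psi_i}\|_q>i$. The sets $\{f:\|f\|_q>i\}$ are open in $L^p(0,L)$. If the successive values of $\eps$ are small enough, $Z_{\psi_i}$ therefore converges in $L^p$ to a function lying in all of them. By Lemma \ref{exist}(a), this is the model function for $\lim\psi_i\in\cC$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
We may assume that $\cK<\infty$. First let $\nu$ be $\beta$-H\"older continuous in $[0,V/2]$. Lemma \ref{complete} gives
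\[
\|Z_\psi\|_q\le\cK\big(1+(2a_\psi/b)^\kappa\big)^{1/p}\le2^{1/p}\cK\qquad\text{for }\psi\in\cC^0 .
\]
Let $\psi\to\Psi$. By Lemma \ref{exist}(a), $K$ is finite and \eqref{lower} holds.

In general, set
\[
\nu_j(s)=\sup_{0<r\le V/2}\big(\nu(r)-j(r-s)_+^\beta\big).
\]
These functions are non-decreasing and $\beta$-H\"older continuous, and $\nu_j\ge\nu$ in $(0,V/2]$. By \eqref{decay}, $\nu_j(0)=0$ for large $j$. Also $\nu_j(s)\to\nu(s+)$ for $s<V/2$. If $b'<b$ is close to $b$, the first part of the proof applies to $\nu_j$ and $b'$ for large $j$. The supremum associated with $\nu_j$ does not exceed $\cK$. Let $j\to\infty$, using Lemma \ref{exist}(a) once more, and then let $b'\to b$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Since $\nu(s)/s\to0$ at infinity, we can fix $b$ and $V>2b$ with $\gamma>2\nu(b)/b$. By \eqref{psi}, assertion (iii) says that $\Psi-\psi_f$ is essentially bounded above in $(0,A)$. It follows from (ii) with $f=Z$, and implies (ii) by Lemma \ref{exist}(c).

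If $\nu_M\ge\nu$ in $(0,s_0]$, then $(\gamma/\nu_M)^\kappa\le\Psi+\Psi(s_0)$ on the whole domain of $\nu_M$. Thus (ii) implies (i), by Proposition \ref{red} and \eqref{compineq}. Finally, if $\nu$ satisfies the additional assumptions and $K=\infty$, Lemmas \ref{complete} and \ref{hump} give an eigenfunction violating (i).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C5}]
(i) For $r>p$ and $f(s)=s^{-1/r}$ on $(0,1)$, formula \eqref{psi} gives $\psi_f(s)=(c_{p,r}/s)^\kappa+\mathrm{const}$. If $\gamma\ell<c_{p,q}$, take $r>q$ close to $q$ and use Lemma \ref{exist}(c). If $\gamma\ell>1$, there is no model function, by \eqref{small}. If $\gamma s/\nu(s)\ge c_{p,q}$ near $0$, take $r=q$. Then $\psi_f\le\Psi+C$, and \eqref{compineq} with $U=f\notin L^q$ rules out a model function in $L^q$.

(ii) By Fubini's theorem, the integral condition is equivalent to $\int_0s^\kappa\,d(-\Psi)<\infty$. If $Z$ is bounded, this follows from $dZ=H_Z\,d\Psi$, since $H_Z\ge cs^\kappa$ near $0$. Conversely, choose $A$ with $\int_0^As^\kappa d(-\Psi)\le\frac12$, and let $f(s)=\frac12+\int_s^Ar^\kappa d(-\Psi)$. Then $f\le1$, so $H_f\le s^\kappa$. By \eqref{psi}, $\Psi\le\psi_f+C$ a.e.\ in $(0,A)$, and Lemma \ref{exist}(c) applies.
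\end{proof}

\section{Applications}\label{appl}

We take $p=2$ and evaluate $K$ for the two kinds of profile which arise in the examples of \cite[Section 7]{CM}.

\subsection{Power profiles}

Let $\nu(s)=cs^\beta$, with $0<\beta<1$, and put $d=1/(1-\beta)$. Let $j$ be the first positive zero of the Bessel function $J_{d-2}$. Up to normalization, the model function is
\[
Z=r^{1-d}J_{d-1}(r),\qquad r=k\,s^{1/(2d)}\in(0,j),\qquad k=2\sqrt{d(d-1)\gamma/c}.
\]
Indeed, the recurrence relations give $H_Z=2d\,k^{-2d}r^dJ_d(r)$ and $Z'=H_Z\Psi'$. They also give $Z-\Psi H_Z=r^{2-d}J_{d-2}(r)/(2d-2)$, which vanishes at $r=j$. Hence $\psi_Z=\Psi$. Moreover, $Z(0)=2^{1-d}/\Gamma(d)$, and Lommel's integral gives $\|Z\|_2^2=d\,k^{-2d}j^2J_{d-1}(j)^2$. By Theorem \ref{T2}, if $\nu_M(s)\ge cs^\beta$, then
\[
\|u\|_\infty\le\frac{2}{\sqrt d\;\Gamma(d)\,j\,J_{d-1}(j)}\Big(\frac{d(d-1)\gamma}c\Big)^{d/2}\|u\|_2 .
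\]
The power of $\gamma$ was found in \cite{CM}. By Theorem \ref{T3}, the constant is optimal for each $\gamma>0$ and in each dimension $2\le n<2d$. Note that $Z$ is cut off before it reaches zero. The extremal in Chiti's inequality is instead continued up to the first zero of $J_{d-1}$.

\subsection{Profiles with a logarithmic factor}

Let $\nu$ be bounded, with $\nu(s)=cs(\log\frac1s)^\delta$ near $0$. Assume that $\delta>0$ if $q<\infty$, and that $\delta>1$ if $q=\infty$. Then $K<\infty$ for all $\gamma$, by Corollary \ref{C5}.

\begin{proposition}\label{log}
Let $R=(4\gamma/c)^{1/\delta}$ and $x(t)=\frac12\big(1-\sqrt{1-t^{-\delta}}\big)$. Then
\[
\lim_{\gamma\to\infty}\frac{\log K(\nu,q,\gamma)}R=\frac12-\frac1q+\int_1^\infty\Big(x(t)-\frac1q\Big)_+dt .
\]
\end{proposition}

\begin{proof}
By \eqref{small}, $a\to0$ as $\gamma\to\infty$. Put $s=e^{-Rt}$, $a=e^{-Rt_0}$, $\eta=sy_Z$ and $\theta=s\Psi=t^{-\delta}/4$. Then $\xi=s\zeta_Z=\eta+\theta$ takes values in $(0,1]$, and
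\[
\frac{d\eta}{dt}=R(\xi^2-\xi+\theta),\qquad\frac d{dt}\log\frac{H_Z}s=R(1-\xi).
\]
Fix $t_1\ge1$. As $\theta=x(1-x)$ in $[1,\infty)$, the function $Y=(1-x(t_1))^2/s$ satisfies $Y'\le-(Y+\Psi)^2$ for $s<e^{-Rt_1}$. Lemma \ref{ricc}, with $U=Z$, shows that $t_0\le t_1$ and $\xi(t_1)\ge1-x(t_1)$.

Thus $t_0\le1$. For $t>1$ we have
\[
\xi^2-\xi+\theta=(\xi-1+x)(\xi-x)\ge(\xi-1+x)\sqrt{1-t^{-\delta}}\ge0,
\]
whereas $\xi^2-\xi+\theta\ge\theta-\frac14>0$ for $t_0<t<1$. The integral of $\xi^2-\xi+\theta$ over $(t_0,\infty)$ is at most $1/R$. Since $0\le\xi-1+x\le1$ in $(1,\infty)$, it follows that $t_0\to1$ and $\int_1^\infty(\xi-1+x)\,dt\to0$.

Rescale $Z$ so that $H_Z(a)=a$. Then $R^{-1}\log(H_Z/s)=\int_1^{\max\{t,1\}}x+o(1)$, uniformly in $t>t_0$. By monotonicity and Hardy's inequality, $\|Z\|_q\le\|H_Z/s\|_{L^q(0,a)}\le2\|Z\|_q$. Laplace's method now gives
\[
\frac{\log\|Z\|_q}R\to\sup_{t\ge1}\Big(\int_1^tx-\frac tq\Big)=-\frac1q+\int_1^\infty\Big(x-\frac1q\Big)_+dt .
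\]
The same argument applies to $q=2$, where the limit is $-\frac12$. Subtracting the two limits completes the proof.
\end{proof}

By Theorems \ref{T1} and \ref{T3}, Proposition \ref{log} gives the exact exponential growth of the best constant for manifolds of any fixed volume and dimension $n\ge2$ with $\nu_M\ge\nu$.

The manifolds of revolution with profile $e^{-r^\alpha}$ of \cite[Section 7.1]{CM} correspond to $\delta=2-2/\alpha$. For $\alpha>2$, the $L^\infty$ constant obtained there is of order $\exp(C\gamma^{\alpha/(\alpha-2)})$. Proposition \ref{log} replaces it by $\exp(C\gamma^{\alpha/(2\alpha-2)})$. For such regular profiles this order can also be reached through heat kernel bounds, in the spirit of \cite{DS}. The proposition supplies, in addition, the optimal coefficient in the exponent for the class $\nu_M\ge\nu$.

\end{document}
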